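# All Betti numbers of the quasihomogeneous loci in the moduli space of framed sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buryak and Feigin counted the components of the fixed loci of certain one-dimensional tori in the moduli space of framed rank $r$ sheaves on $\mathbb P^2$. The generating series is an infinite product. We compute all the Betti numbers of these loci, in every rank: the generating series of each one is an explicit finite combination of the same products. We prove the rank two product formulas conjectured by Buryak and Feigin, find three more in ranks two, three and four, and show that no others exist in rank at least two. We also determine the asymptotics of every Betti number.

## 1. Introduction

Let $\mathcal M(r,n)$ be the moduli space of framed torsion free sheaves on $\mathbb P^2$ with rank $r$ and $c_2=n$. The torus $(\mathbb C^*)^{2+r}$ acts on it as in [BF1]. Fix coprime integers $\alpha,\beta\ge1$ and put
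$$N=\alpha+\beta,\qquad M=N+r .$$
Fix $w\in\mathbb Z^r$ with $0\le w_a<N$. Let $X_n\subset\mathcal M(r,n)$ be the fixed locus of the subtorus $\{(s^\alpha,s^\beta,s^{w_1},\dots,s^{w_r})\}$. It is smooth and projective and has no odd cohomology [BF1, BF2]. We study
$$B_k(t)=\sum_{n\ge0}b_{2k}(X_n)\,t^n,\qquad Z(q,t)=\sum_{k\ge0}B_k(t)\,q^k .$$
We write $(x;T)_c=\prod_{i=0}^{c-1}(1-xT^i)$, $(x;T)=(x;T)_\infty$ and $\theta(x;T)=(x;T)(T/x;T)$.

### Known results

The main theorem of [BF1] treats $\alpha=\beta=1$ and $w=(1^m,0^{r-m})$. It states that $B_0$ equals
$$\chi_m(t)=\frac{(-t;t)}{(t;t)}\,(t^{r+2};t^{r+2})\,\theta(t^{m+1};t^{r+2}).\tag{1}$$
For odd $r$ this is $(-t;t)$ times a Virasoro character.

In [BF2, Theorem 1.5], Buryak and Feigin computed $B_0$ for all $\alpha,\beta,w$ as above. It is a principally specialized character of $\widehat{\mathfrak{sl}}_N$ of level $r$. They also found a product formula for $Z$ when $r=1$, and [BFN] gives a shorter proof of it.

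For $r\ge2$, one can combine [BF2, Theorem 1.4] with Hausel's formula [H] to write $Z$ as a quotient of two sums over $N$-tuples of partitions; see (7) below. Even (1) is not visible in that quotient. Product formulas for $r=N=2$ were conjectured in [BF1, Conjecture 1.4], and to our knowledge they have remained open.

### New results

Define $u_a\in\{0,\dots,N-1\}$ by $\beta u_a\equiv w_a \pmod N$. After permuting the $w_a$, we may assume that $u$ is *admissible*, meaning $N>u_1\ge\dots\ge u_r\ge0$. For an arbitrary $u\in\mathbb Z^r$ put
$$H_u(t)=\frac{(t^N;t^N)\,(t^M;t^M)^{r-1}}{(t;t)^r}\prod_{a<b}\theta\big(t^{u_a-u_b+b-a};t^M\big).$$
Let $e_1,\dots,e_r$ be the standard basis of $\mathbb Z^r$, and let $Q=\{\gamma\in\mathbb Z^r:\sum\gamma_a=0\}$. For $\gamma\in Q$ put $E_u(\gamma)=\frac12|\gamma|^2+u\cdot\gamma$.

**Theorem 1.** *For all $r,\alpha,\beta,w$ as above and all $k\ge0$,*
$$\sum_{n\ge0}b_{2k}(X_n)\,t^n=\sum_K\frac{t^{E_u(\gamma(K))+N\sum_{a\ge b}K_{ab}}}{\prod_{a,b}(t^N;t^N)_{K_{ab}}}\;H_{u+\gamma(K)}(t).$$
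*The sum is over the $r\times r$ matrices $K$ of nonnegative integers with total sum $k$, and $\gamma(K)=\sum_{a,b}K_{ab}(e_a-e_b)$. Each $H_{u+\gamma}$ is either zero or of the form $\pm t^jH_{u'}$ with $j\in\mathbb Z$ and $u'$ admissible.*

The case $k=0$ reads $B_0=H_u$ and recovers the component counts of [BF1, BF2]. For $\alpha=\beta=1$, the theorem expresses every $B_k$ as a $\mathbb Q(t)$-linear combination of the series (1). For example, if $w=0$ and $r\ge2$, then
$$\sum_n b_2(X_n)t^n=\frac{t^2\chi_0+t\chi_2}{1-t^2}.$$

**Theorem 2.** *Let $r\ge2$. The following are equivalent.*

* (a) *$Z$ is a finite product of factors $(q^it^j;q^{i'}t^{j'})^{\pm1}$ with $i,i'\ge0$ and $j,j'\ge1$.*
* (b) *$B_1/B_0\in\mathbb Q(t)$.*
* (c) *Either $r=N=2$, or $r+N=6$ and $w_1+\dots+w_r$ is coprime to $N$.*

*In the cases listed in (c), the series $Z$ is as follows.*

$$r=N=2,\ w_1=w_2:\qquad \frac{(t^4;t^4)}{(t;t)\,(qt;t)\,(q^2t^4;t^4)}\tag{2}$$

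$$r=N=2,\ w_1\ne w_2:\qquad \frac{(t^2;t^4)}{(t;t^2)^2\,(qt^2;t^2)^2\,(q^2t^2;t^4)}\tag{3}$$

$$r=2,\ N=4:\qquad \frac{(t^2;t^2)\,(t^4;t^4)}{(t;t)^2\,(qt^2;t^2)\,(qt^4;t^4)}\tag{4}$$

$$r=3,\ N=3:\qquad \frac{(t^3;t^3)^2}{(t;t)^2\,(qt;t)\,(qt^3;t^3)\,(q^2t^3;t^3)}\tag{5}$$

$$r=4,\ N=2:\qquad \frac{(t^2;t^2)^2}{(t;t)^2\,(qt;t)\,(q^2t;t)\,(qt^2;t^2)\,(q^3t^2;t^2)}\tag{6}$$

Formulas (2) and (3) prove [BF1, Conjecture 1.4].

For the last result, put
$$\delta=\frac{\sin(\pi r/M)}{\sin(\pi/M)},\qquad C=\frac{\pi^2r(N^2-1)}{6NM},\qquad S_u=\frac1{\sqrt{NM^{r-1}}}\prod_{a<b}2\sin\frac{\pi(u_a-u_b+b-a)}M .$$

**Theorem 3.** *For fixed $k$ and $n\to\infty$,*
$$b_{2k}(X_n)\sim\frac1{k!}\left(\frac{\delta^2}N\sqrt{\frac nC}\right)^{k}\frac{S_u\,C^{1/4}}{2\sqrt\pi\,n^{3/4}}\;e^{2\sqrt{Cn}} .$$

### Method and credits

We write the numerator of Hausel's formula as a trace of vertex operators. The denominator then cancels, leaving a constant term formula for the Poincaré polynomials of all cyclic quiver varieties (Proposition 6).

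Traces of this kind are used in gauge theory by Carlsson, Nekrasov and Okounkov [CNO]. Lemma 4 is a Hall–Littlewood form of known operator identities; compare [GHT, CNO]. The shape of Proposition 6 was suggested by the conjecture of Braverman and Finkelberg [BrF] on the intersection cohomology of instanton spaces. Related work of Muthiah and Nakajima in affine type $A$ is announced in [N2]. Our proofs use neither [BrF] nor [N2].

Viswanath [V] evaluated constant terms of our type for $A_1^{(1)}$ at levels 2 and 4. We claim no novelty for the evaluations in §5.1 as $q$-series identities.

## 2. A constant term formula for cyclic quiver varieties

### 2.1. Geometric input

Put $m_i=\#\{a:u_a=i\}$ for $i\in\mathbb Z/N$. Let $\mathfrak M(v,m)$ be the Nakajima variety of the cyclic quiver with $N$ vertices, dimension vector $v$ and framing $m$. Denote its complex dimension by $2d(v)$.

By [BF2, Lemma 2.1 and Theorem 1.4], we have $X_n=\coprod_{\sum v_i=n}X_v$, where $X_v$ is the fixed locus of a $\mathbb C^*$-action on $\mathfrak M(v,m)$, and
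$$b_{2k}(X_v)=\dim H^{BM}_{2d(v)+2k}(\mathfrak M(v,m))=b_{2d(v)-2k}(\mathfrak M(v,m)).$$
The second equality is Poincaré duality. The cited statements normalize the weights to lie in $[1-N,0]$. This makes no difference: adding a constant to all $w_a$ leaves the action unchanged and only rotates the quiver.

For partitions $\lambda,\mu$ put
$$\langle\lambda,\mu\rangle=\sum_j\lambda'_j\mu'_j,\qquad \operatorname{aut}_\lambda=q^{\langle\lambda,\lambda\rangle}\prod_j(q^{-1};q^{-1})_{\lambda'_j-\lambda'_{j+1}},$$
where $\lambda'$ is the conjugate partition. Let $l(\lambda)$ be the length of $\lambda$. Hausel's formula [H, Theorem 1] gives
$$F_m:=\sum_{v,k}b_{2k}(X_v)\,q^kx^v=\frac{\Phi_m}{\Phi_0},\qquad \Phi_m=\sum_{(\lambda^i)}\ \prod_{i\in\mathbb Z/N}\frac{q^{\langle\lambda^{i-1},\lambda^i\rangle+m_il(\lambda^i)}}{\operatorname{aut}_{\lambda^i}}\,x_i^{|\lambda^i|}.\tag{7}$$
Setting all $x_i=t$ gives $Z$. In particular, $Z$ is unchanged by rotations and reflections of the cyclic sequence $m$.

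### 2.2. Two operators

Let $\Lambda=\mathbb Q(q)[\pi_1,\pi_2,\dots]$ be the ring of symmetric functions, where $\pi_n$ is the $n$-th power sum. For $f,g\in\mathbb Q(q)$, define an operator from $\Lambda$ to its completion by
$$V(f,g)=\exp\Big(\sum_{n\ge1}\frac{f(q^n)}n\pi_n\Big)\exp\Big(\sum_{n\ge1}g(q^n)\frac{\partial}{\partial\pi_n}\Big).$$
Put $\mathsf A=V\big(1,\frac1{q-1}\big)$ and $\mathsf W=V(1-q,-1)$. Let $\mathsf D$ be the degree-preserving part of $\mathsf W$.

We use the basis $U_\lambda=q^{-\sum(i-1)\lambda_i}P_\lambda(\,\cdot\,;q^{-1})$, where $P_\lambda$ is the Hall–Littlewood function.

**Lemma 4.** *We have*
$$\mathsf AU_\mu=\sum_\lambda\frac{q^{\langle\lambda,\mu\rangle}}{\operatorname{aut}_\mu}U_\lambda,\qquad \mathsf DU_\lambda=q^{l(\lambda)}U_\lambda .$$

*Proof.* We use three facts from [M2, III.3 and III.4, including Example 1 of III.4].

* $U_\nu U_\kappa=\sum_\lambda G^\lambda_{\nu\kappa}(q)U_\lambda$, where the $G^\lambda_{\nu\kappa}$ are the Hall polynomials.
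* $\Omega:=\exp(\sum\pi_n/n)$ equals $\sum_\kappa U_\kappa$.
* For the scalar product $(U_\lambda,U_\mu)=\delta_{\lambda\mu}/\operatorname{aut}_\lambda$, the adjoint of $\pi_n/n$ is $(q^n-1)^{-1}\partial/\partial\pi_n$. This is the Hall–Littlewood scalar product with parameter $q^{-1}$, multiplied by $q^{-d}$ in degree $d$.

Thus $\mathsf A=\Omega\,\Omega^*$. With $G^\lambda_\nu=\sum_\kappa G^\lambda_{\nu\kappa}$, the coefficient of $U_\lambda$ in $\mathsf AU_\mu$ is
$$\frac1{\operatorname{aut}_\mu}\sum_\nu G^\mu_\nu\,\operatorname{aut}_\nu\,G^\lambda_\nu .$$
Suppose $q$ is a prime power. The last sum then counts homomorphisms from a finite $\mathbb F_q[[y]]$-module of type $\mu$ to one of type $\lambda$: one chooses a kernel of cotype $\nu$, an image of type $\nu$, and an isomorphism from the quotient to the image. The number of such homomorphisms is $q^{\langle\lambda,\mu\rangle}$. This proves the first formula.

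For the second, let $R(y)\in\Lambda[y]$ be obtained from $U_\lambda$ by the substitution $\pi_j\mapsto\pi_j-y^j$. Then $\mathsf DU_\lambda$ is the constant term in $y$ of
$$R(y)\exp\Big(\sum_j\frac{1-q^j}{j}\,\pi_jy^{-j}\Big).$$
It suffices to work in $n\ge|\lambda|$ variables $x_1,\dots,x_n$. The exponential becomes
$$\prod_i\frac{1-qx_i/y}{1-x_i/y}=q^n+(1-q)\sum_i\frac1{1-x_i/y}\prod_{j\ne i}\frac{x_i-qx_j}{x_i-x_j}.$$
Since $R(0)=U_\lambda$ and $R(x_i)=U_\lambda|_{x_i=0}$, we get
$$\mathsf DU_\lambda=q^nU_\lambda+(1-q)q^{n-1}\sum_i\Big(\prod_{j\ne i}\frac{q^{-1}x_i-x_j}{x_i-x_j}\Big)U_\lambda|_{x_i=0}.$$
The sum is Macdonald's operator $D_n^1$ with parameters $(0,q^{-1})$, applied to $U_\lambda$. Its eigenvalue is $\sum_{i=l(\lambda)+1}^nq^{i-n}$ by [M2, VI.3–4]. The eigenvalue of $\mathsf D$ is therefore $q^n+(q^{l(\lambda)}-q^n)=q^{l(\lambda)}$. ∎

Let $s^{\deg}$ denote the operator that multiplies elements of degree $d$ by $s^d$. Lemma 4 gives
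$$\Phi_m=\operatorname{Tr}\big(\mathsf A\mathsf D^{m_0}x_0^{\deg}\ \mathsf A\mathsf D^{m_1}x_1^{\deg}\cdots\mathsf A\mathsf D^{m_{N-1}}x_{N-1}^{\deg}\big).\tag{8}$$
All our traces are formal power series, each coefficient being a trace on a finite-dimensional space.

### 2.3. Evaluating the trace

The following form of Wick's theorem is standard.

**Lemma 5.** *Let $V_k=V(f_k,g_k)$ for $1\le k\le J$, and let $s_1,\dots,s_J$ be variables. Put $p=s_1\cdots s_J$ and $\zeta_k=s_1\cdots s_{k-1}$. Extend these data by $f_{k+J}=f_k$ and $\zeta_{k+J}=p\zeta_k$. Then*
$$\operatorname{Tr}\big(V_1s_1^{\deg}\cdots V_Js_J^{\deg}\big)=\frac1{(p;p)}\prod_{k=1}^J\prod_{l>k}\exp\sum_{n\ge1}\frac{g_k(q^n)f_l(q^n)}n\Big(\frac{\zeta_l}{\zeta_k}\Big)^n.$$

*Proof.* The trace is the product over $n$ of the traces on $\mathbb Q(q)[\pi_n]$. First take $n=1$, and write $\pi=\pi_1$ and $\partial=\partial/\partial\pi$. Move every $s_k^{\deg}$ to the right, and use $e^{g\partial}e^{f\pi}=e^{fg}e^{f\pi}e^{g\partial}$. The operator becomes
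$$\exp\Big(\sum_{k<l\le J}g_kf_l\,\zeta_l/\zeta_k\Big)\,e^{F\pi}e^{G\partial}p^{\deg},\qquad F=\sum_{l\le J}f_l\zeta_l,\quad G=\sum_{k\le J}g_k/\zeta_k .$$
In the basis $\pi^j$ we find
$$\operatorname{Tr}\big(e^{F\pi}e^{G\partial}p^{\deg}\big)=\sum_{j\ge i\ge0}p^j\binom ji\frac{(FG)^i}{i!}=\frac1{1-p}\exp\frac{pFG}{1-p}.$$
This converges formally, because $pFG$ is a polynomial in the $s_k$ without constant term. For general $n$, replace $s_k,f_k,g_k$ by $s_k^n,\ f_k(q^n)/n,\ g_k(q^n)$. Multiplying over $n$ gives the result. ∎

Define
$$\Delta_q=\frac{(p;p)^r}{(qp;p)^r}\prod_{a<b}\frac{(z_a/z_b;p)\,(pz_b/z_a;p)}{(qz_a/z_b;p)\,(qpz_b/z_a;p)} .$$
We regard it as a power series over $\mathbb Z[q]$ in $z_1/z_2,\dots,z_{r-1}/z_r$ and $pz_r/z_1$.

**Proposition 6.** *Put $p=x_0\cdots x_{N-1}$. Define $y_j$ for $j\in\mathbb Z$ by $y_0=1$ and $y_{j+1}=x_{j\bmod N}\,y_j$. Then*
$$F_m=\operatorname{CT}_z\Big[\Delta_q\prod_{a=1}^r\Big(\prod_{j\le u_a}(1-z_a/y_j)\prod_{j>u_a}(1-y_j/z_a)\Big)\Big],$$
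*where $\operatorname{CT}_z$ is the constant term in $z_1,\dots,z_r$.*

*Proof.* Apply Lemma 5 to the word
$$\mathsf A\mathsf W^{m_0}\,\mathsf A\mathsf W^{m_1}\cdots\mathsf A\mathsf W^{m_{N-1}},$$
which has $N+r$ letters. From left to right, rename the $\zeta_k$ attached to the letters $\mathsf A$ as $y_0,\dots,y_{N-1}$, and those attached to the letters $\mathsf W$ as $z_r,\dots,z_1$. Then $z_a$ stands between $y_{u_a}$ and $y_{u_a+1}$, where $y_{j+N}=py_j$.

The monomials $y_1,\dots,y_{N-1},p,z_1,\dots,z_r$ in the $s_k$ are independent, and $s_k=\zeta_{k+1}/\zeta_k$. So in each term of the trace, the exponent of $z_a$ is the change of degree caused by the corresponding letter $\mathsf W$. Taking $\operatorname{CT}_z$ therefore replaces each $\mathsf W$ by $\mathsf D$, and yields (8) with $x_i=y_{i+1}/y_i$.

Now consider the right side of Lemma 5. A pair of letters with ratio $\xi=\zeta_l/\zeta_k$ contributes as follows.

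* A pair $(\mathsf W,\mathsf W)$ has $g_kf_l=q-1$ and contributes $(1-\xi)/(1-q\xi)$. These factors multiply to $\Delta_q$.
* A pair $(\mathsf A,\mathsf W)$ or $(\mathsf W,\mathsf A)$ has $g_kf_l=-1$ and contributes $1-\xi$. These are the factors $1-z_a/y_j$ for $j\le u_a$, and $1-y_j/z_a$ for $j>u_a$.
* The pairs $(\mathsf A,\mathsf A)$, together with $1/(p;p)$, contribute $\Phi_0$. This is Lemma 5 applied to (8) with $m=0$.

Since $\Phi_0$ does not involve $z$, it cancels in (7). ∎

## 3. Proof of Theorem 1

For any $u\in\mathbb Z^r$, define
$$L_u\Big(\sum_{j\ge0,\ \gamma\in Q}c_{j,\gamma}\,p^jz^\gamma\Big)=\sum_{j,\gamma}c_{j,\gamma}\,t^{Nj+E_u(\gamma)} .$$
This is a well-defined Laurent series, because only finitely many pairs $(j,\gamma)$ give an exponent below any given bound. Expanding the square in $E_u$ shows that
$$L_u(p^jz^\gamma f)=t^{Nj+E_u(\gamma)}L_{u+\gamma}(f).\tag{9}$$

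**Proposition 7.** $Z(q,t)=L_u(\Delta_q)/(t;t)^r$.

*Proof.* Put $y_j=t^j$ and $p=t^N$ in Proposition 6. To justify doing this under $\operatorname{CT}_z$, give $t$ degree $1$ and give $z_a$ degree $u_a+1-\frac a{r+1}$. Every $s_k$ then specializes to a monomial of positive degree, so the substitution is a continuous ring homomorphism.

By the Jacobi triple product, the $a$-th factor becomes
$$\theta(z_at^{-u_a};t)=\frac1{(t;t)}\sum_{k\in\mathbb Z}(-1)^kt^{k(k+1)/2+u_ak}z_a^{-k}.\tag{10}$$
For $\gamma\in Q$, the coefficient of $z^{-\gamma}$ in the product of these $r$ series is $t^{E_u(\gamma)}/(t;t)^r$. ∎

**Lemma 8.** *For every $u\in\mathbb Z^r$ we have $L_u(\Delta_0)/(t;t)^r=H_u$.*

*Proof.* Put $\rho_a=\frac{r+1}2-a$. Macdonald's identity of type $A_{r-1}$ [M1] states that
$$\frac{\Delta_0}{(p;p)}=(p;p)^{r-1}\prod_{a<b}\theta(z_a/z_b;p)=\sum_{\sigma\in \mathfrak S_r}\operatorname{sgn}\sigma\sum_{\nu\in\sigma\rho+rQ}p^{(|\nu|^2-|\rho|^2)/2r}z^{\rho-\nu}.$$
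Each monomial $p^jz^\gamma$ on the right satisfies $\frac12|\gamma|^2=rj+\rho\cdot\gamma$, so $L_u$ sends it to $t^{Mj+(u+\rho)\cdot\gamma}$. On this series, $L_u$ is therefore the substitution $p\mapsto t^M$, $z_a\mapsto t^{u_a+\rho_a}$. By (9), the remaining factor $(p;p)$ contributes $(t^N;t^N)$. ∎

*Proof of Theorem 1.* Apply Euler's identity $1/(x;p)=\sum_kx^k/(p;p)_k$ to each of the $r^2$ factors in the denominator of $\Delta_q$. This gives
$$\Delta_q=\Delta_0\sum_Kq^{\sum K_{ab}}\ \frac{p^{\sum_{a\ge b}K_{ab}}\,z^{\gamma(K)}}{\prod_{a,b}(p;p)_{K_{ab}}}.$$
Take the coefficient of $q^k$ and apply Proposition 7, equation (9) and Lemma 8. This proves the formula.

For the last assertion, let $u\in\mathbb Z^r$ be arbitrary and put $l_a=u_a-a$. We have
$$\theta(x^{-1};T)=\theta(Tx;T)=-x^{-1}\theta(x;T),\qquad\theta(1;T)=0 .\tag{11}$$
So $H_u=0$ if two of the $l_a$ are congruent modulo $M$. Otherwise, up to a factor $\pm t^j$, the series $H_u$ depends only on the set of residues of the $l_a$, and it is unchanged by translating this set. Translate so that the residue $N-1$ does not occur, and choose representatives $N-2\ge l_1>\dots>l_r\ge-r$. The corresponding vector is admissible. ∎

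## 4. Proof of Theorem 3

Let $t=e^{-\varepsilon}$, where $\varepsilon\to0$ in a fixed sector $|\operatorname{Im}\varepsilon|\le\kappa\operatorname{Re}\varepsilon$. The modular transformations of the eta and theta functions give
$$(t^j;t^j)\sim\sqrt{\frac{2\pi}{j\varepsilon}}\;e^{-\pi^2/(6j\varepsilon)},\qquad e^{\pi^2/(3M\varepsilon)}\,\theta(t^l;t^M)\to2\sin\frac{\pi l}M\quad(l\in\mathbb Z).$$
Since $r-\frac1N-\frac{r^2-1}M=\frac{r(N^2-1)}{NM}$, we obtain $e^{-C/\varepsilon}H_u\to S_u$ for every $u\in\mathbb Z^r$. By Theorem 1,
$$(N\varepsilon)^ke^{-C/\varepsilon}B_k\to\sum_K\frac{S_{u+\gamma(K)}}{\prod_{a,b}K_{ab}!}.$$

Put $\eta_b=e^{2\pi i\rho_b/M}$. By the Vandermonde identity, $S_u$ is a constant independent of $u$ times
$$\sum_{\sigma\in\mathfrak S_r}\operatorname{sgn}\sigma\prod_a\eta_{\sigma(a)}^{\,u_a-a}.$$
By the multinomial theorem, summation over $K$ multiplies the term indexed by $\sigma$ by
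$$\frac1{k!}\Big(\sum_{a,b}\frac{\eta_{\sigma(a)}}{\eta_{\sigma(b)}}\Big)^k=\frac{|\eta_1+\dots+\eta_r|^{2k}}{k!}=\frac{\delta^{2k}}{k!}.$$
For admissible $u$ we have $S_u>0$. Hence, in every such sector,
$$B_k(e^{-\varepsilon})\sim\frac{S_u}{k!}\Big(\frac{\delta^2}{N\varepsilon}\Big)^ke^{C/\varepsilon}.\tag{12}$$

Next we show that $b_{2k}(X_n)$ is weakly increasing in $n$. The variety $\mathfrak M(v,m)$ is homotopy equivalent to its central fibre $\mathfrak L(v,m)$. Nakajima's Lagrangian correspondences satisfy the relations of $\widehat{\mathfrak{sl}}_N$ [N1, Theorem 9.4]. By convolution they act, with level $r$, on
$$\bigoplus_vH_{2d(v)-2k}(\mathfrak L(v,m)).$$
By §2.1, the part of this space with $\sum v_i=n$ has dimension $b_{2k}(X_n)$.

Let $\mathsf e$ and $\mathsf f$ be the sums of the Chevalley generators that respectively lower and raise $n$ by one. Then $[\mathsf e,\mathsf f]=r$. Suppose $\mathsf fx=0$ with $x\ne0$, and take $j$ maximal with $\mathsf e^jx\ne0$. Then $0=\mathsf f\mathsf e^{j+1}x=-(j+1)r\,\mathsf e^jx$, a contradiction. So $\mathsf f$ is injective, which proves monotonicity.

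Finally we use Ingham's theorem in the form [BJM, Theorem 1.1]. If $b_n\ge0$ is weakly increasing and $\sum b_ne^{-n\varepsilon}\sim\lambda\varepsilon^{-k}e^{C/\varepsilon}$ in every sector as above, with $C>0$, then
$$b_n\sim\frac{\lambda\,C^{1/4-k/2}}{2\sqrt\pi\,n^{3/4-k/2}}\,e^{2\sqrt{Cn}}.$$
Together with (12), this proves Theorem 3. ∎

## 5. The five products

We now prove (2)–(6), which gives (c)⇒(a) in Theorem 2. From here on $p=t^N$.

A series in $\mathbb Z[[q,t]]$ that vanishes at $q=p^c$ for all integers $c\ge1$ is zero. Indeed, its lowest nonzero term in $q$ cannot be cancelled when $c$ is large. So it suffices to check (2)–(6) at $q=p^c$. There Proposition 7 gives
$$Z(p^c,t)=\frac{(p;p)_c^r}{(t;t)^r}\,L_u(\phi_c),\qquad \phi_c=\prod_{a<b}(z_a/z_b;p)_c\,(pz_b/z_a;p)_c .$$
By the symmetry noted after (7), one vector $u$ suffices for each formula. Substituting $q=p^c$ in (2)–(6), we must prove the following evaluations.

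| $(r,N)$ | $u$ | $L_u(\phi_c)$ |
|---|---|---|
| $(2,2)$ | $(0,0)$ | $(t;t^2)_c\,(-t^2;t^2)_c$ |
| $(2,2)$ and $(2,4)$ | $(1,0)$ | $(t^2;t^4)_c$ |
| $(3,3)$ | $(1,1,0)$ | $(t;t)_{3c}\,(p;p)_{2c}/(p;p)_c^2$ |
| $(4,2)$ | $(1,0,0,0)$ | $(t;t)_{2c}\,(t;t)_{4c}\,(p;p)_{3c}/(p;p)_c^3$ |

### 5.1. Rank two

Put $x=z_1/z_2$ and $q=p^c$, with $c\ge0$. Write $L_d=L_{(d,0)}$, so that $L_d(x^k)=t^{k^2+dk}$, and put $\sigma_c(d)=L_d(\phi_c)$. Note that $\sigma_0(d)=1$, and that
$$L_d(x^{\pm1}f)=t^{1\pm d}L_{d\pm2}(f),\qquad L_d\big(f(1/x)\big)=L_{-d}(f).$$

The symmetry $\phi_c(p/x)=\phi_c(x)$ gives
$$\sigma_c(d)=\sigma_c(N-d).\tag{13}$$
The Laurent polynomial $\psi=(1-qx)\phi_c=(1-x)(px;p)_c(p/x;p)_c$ satisfies $\psi(x)=-x\psi(1/x)$. Applying $L_{-1}$ and $L_0$ to this identity gives
$$\sigma_c(-1)=q\,\sigma_c(1),\qquad t\,\sigma_c(-2)=(q-1)\sigma_c(0)+qt\,\sigma_c(2).\tag{14}$$
Since $\phi_{c+1}=(1-qx)(1-qp/x)\phi_c$, we also have
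$$\sigma_{c+1}(d)=(1+q^2p)\sigma_c(d)-qt^{1+d}\sigma_c(d+2)-qp\,t^{1-d}\sigma_c(d-2).$$
Substitute (13) and (14) into this recursion.

* For $N=2$, $d=0$, we have $\sigma_c(2)=\sigma_c(0)$, and so $\sigma_{c+1}(0)=(1-qt)(1+qt^2)\sigma_c(0)$.
* For $N=2$, $d=1$, we have $\sigma_c(3)=\sigma_c(-1)$, and so $\sigma_{c+1}(1)=(1-q^2t^2)\sigma_c(1)$.
* For $N=4$, $d=1$, we have $\sigma_c(3)=\sigma_c(1)$, and so $\sigma_{c+1}(1)=(1-qt^2)\sigma_c(1)$.

Induction on $c$ gives the first two rows of the table.

### 5.2. Ranks three and four

We realize $A_2$ and $A_3$ as the long roots of $G_2$ and $B_3$. The short roots will then produce the functional $L_u$.

Let $R$ be the root system $G_2$ if $N=3$, and $B_3$ if $N=2$. In both cases $N$ is the ratio of the squared root lengths. Fix an integer $g\ge0$. Put $(t_\nu,k_\nu)=(t,g)$ for short roots $\nu$, and $(t_\nu,k_\nu)=(p,c)$ for long roots. Let $h_\nu=\frac12\sum_{\mu>0}k_\mu(\mu,\nu^\vee)$. Macdonald's constant term identity, proved by Cherednik [C] (see also [M3, §5.8]), states that
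$$\operatorname{CT}\prod_{\nu>0}(e^\nu;t_\nu)_{k_\nu}(t_\nu e^{-\nu};t_\nu)_{k_\nu}=\prod_{\nu>0}\frac{(t_\nu;t_\nu)_{h_\nu+k_\nu}\,(t_\nu;t_\nu)_{h_\nu-k_\nu}}{(t_\nu;t_\nu)_{h_\nu}^2}.\tag{15}$$
As $g\to\infty$, the left side converges $t$-adically to
$$\operatorname{CT}(\phi_c\,\Theta),\qquad\Theta=\prod_{\nu>0\ \text{short}}\theta(e^\nu;t).$$

**The case $r=3$, $N=3$.** Realize $G_2$ in $\mathbb Z^3/\mathbb Z(1,1,1)$. The positive long roots are $e_a-e_b$ for $a<b$, and the positive short roots are $e_1,e_2,-e_3$. By the triple product,
$$\Theta=\frac1{(t;t)^3}\sum_{k\in\mathbb Z^3}(-1)^{k_1+k_2+k_3}\,t^{(|k|^2+k_1+k_2-k_3)/2}z^{-k},\qquad z_1z_2z_3=1 .$$
For $\gamma\in Q$, the terms contributing to $\operatorname{CT}(z^\gamma\Theta)$ have $k=\gamma+(n,n,n)$. With $u=(1,1,0)$, Euler's pentagonal theorem gives
$$\operatorname{CT}(z^\gamma\Theta)=\frac{t^{E_u(\gamma)}}{(t;t)^3}\sum_{n\in\mathbb Z}(-1)^nt^{(3n^2+n)/2}=\frac{t^{E_u(\gamma)}}{(t;t)^2}.$$
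So the left side of (15) tends to $L_u(\phi_c)/(t;t)^2$.

The values of $h_\nu$ are $g,\ g+3c,\ 2g+3c$ on the short roots, and $c,\ g+c,\ g+2c$ on the long roots. The right side of (15) therefore tends to
$$\frac{(t;t)_{3c}}{(t;t)^2}\cdot\frac{(p;p)_{2c}}{(p;p)_c^2}.$$
This proves the third row.

**The case $r=4$, $N=2$.** The positive roots of $B_3$ are $\epsilon_i$ and $\epsilon_i\pm\epsilon_j$ for $i<j$. The assignment
$$e_1-e_2\mapsto\epsilon_2+\epsilon_3,\qquad e_2-e_3\mapsto\epsilon_1-\epsilon_2,\qquad e_3-e_4\mapsto\epsilon_2-\epsilon_3$$
defines an isometry from $Q$ onto $\{k\in\mathbb Z^3:\sum k_i\text{ even}\}$. It takes the positive roots of $A_3$ to the positive long roots of $B_3$. If $\gamma\mapsto k$, then $\gamma_1=\frac12\sum k_i$.

With $u=(1,0,0,0)$, the triple product now gives $\operatorname{CT}(z^\gamma\Theta)=t^{E_u(\gamma)}/(t;t)^3$. So the left side of (15) tends to $L_u(\phi_c)/(t;t)^3$.

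The values of $h_\nu$ are $g,\ g+2c,\ g+4c$ on the short roots. They are $c,\ c,\ 2c$ on the roots $\epsilon_i-\epsilon_j$, and $g+c,\ g+2c,\ g+3c$ on the roots $\epsilon_i+\epsilon_j$. The right side of (15) therefore tends to
$$\frac{(t;t)_{2c}\,(t;t)_{4c}}{(t;t)^3}\cdot\frac{(p;p)_{3c}}{(p;p)_c^3}.$$
This proves the fourth row, and completes the proof of (2)–(6).

## 6. There are no other products

The implication (a)⇒(b) follows from $B_1/B_0=\partial_q\log Z|_{q=0}$. It remains to prove (b)⇒(c). Assume (b), and note that $2\le r\le M-2$.

**Step 1: $M$ is $4$ or $6$.** By (12),
$$\delta^2=\lim_{t\to1^-}(1-t^N)\,B_1/B_0,$$
so $\delta^2$ is rational. With $\omega=e^{2\pi i/M}$ we have
$$\delta^2=\frac{(1-\omega^r)(1-\omega^{-r})}{(1-\omega)(1-\omega^{-1})}.$$
Being rational, this number is fixed by $\omega\mapsto\omega^j$ for every $j$ coprime to $M$. For such $j$ with $0<j<M$, we get
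$$2\cos\frac\pi M\le\delta=\frac{|\sin(\pi rj/M)|}{\sin(\pi j/M)}\le\frac1{\sin(\pi j/M)}.$$

Suppose $M=5$ or $M\ge7$. Take $j=\frac{M-1}2$, $\frac M2-1$ or $\frac M2-2$, according as $M$ is odd, $0\bmod4$ or $2\bmod4$. Then $j$ is coprime to $M$, and $\sin(\pi j/M)\ge\cos(\pi/5)$. It follows that $2\cos^2(\pi/5)\le1$, which is false. So $M\in\{4,6\}$, and $M=4$ means $r=N=2$.

**Step 2: $M=6$.** Suppose $\sum w_a$ is not coprime to $N$. Then neither is $\sum u_a$. Up to the symmetry of (7), either $u=0$ or $u=u^*$, where
$$u^*=(2,0),\quad(2,1,0),\quad(1,1,0,0)\qquad\text{for } r=2,\ 3,\ 4 .$$
Write $[j]=\theta(t^j;t^6)$, so that $[j]=[6-j]$. From the definition of $H_u$,
$$f:=\frac{H_{u^*}}{H_0}=\frac{[3]}{[1]}\quad(r=2,4),\qquad f=\frac{[2]^2}{[1]^2}\quad(r=3),$$
and $H_{e_1-e_r}=H_{u^*}$ in all three cases.

The function $f$ is not rational. To see this, write $f=\prod_j(1-t^j)^{c_j}$, where $c_j=c_1\ne0$ for all $j$ coprime to $6$. For a prime $n\ge5$, the coefficient of $t^n$ in $tf'/f$ is $-c_1(n+1)$, so these coefficients are unbounded. But $f$ has no zeros or poles in $|t|<1$, and for a rational function with this property the coefficients of $tf'/f$ are bounded.

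Theorem 1 with $k=1$ reads
$$(1-p)B_1=rp\,H_u+\sum_{a<b}\Big(t^{1+u_a-u_b}H_{u+e_a-e_b}+p\,t^{1-u_a+u_b}H_{u-e_a+e_b}\Big).$$
We simplify it with (11). The series $H_{u'}$ vanishes if two of the numbers $u'_a-a$ are congruent modulo $M$. Also, $tH_{u-e_a+e_{a+1}}=-H_u$ whenever $u_a=u_{a+1}$. The surviving shifts in the sum, and the results, are as follows.

| $u$ | surviving shifts | $(1-p)B_1$ |
|---|---|---|
| $0$ | $e_1-e_r$, and $e_{a+1}-e_a$ for $a<r$ | $pH_0+tH_{u^*}$ |
| $(2,0)$ | $\pm(e_1-e_2)$ | $2pH_{u^*}+2t^3H_0$ |
| $(2,1,0)$ | $e_1-e_2,\ e_2-e_3,\ e_3-e_1$ | $3pH_{u^*}+3t^2H_0$ |
| $(1,1,0,0)$ | $\pm(e_1-e_2),\ \pm(e_3-e_4)$ | $2pH_{u^*}+2tH_0$ |

Since $B_0=H_u$, in each row the rationality of $B_1/B_0$ would force $f$ to be rational. This contradiction proves (b)⇒(c) and completes the proof of Theorem 2. ∎

## References

[BF1] A. Buryak, B. L. Feigin, *Homogeneous components in the moduli space of sheaves and Virasoro characters*, J. Geom. Phys. 62 (2012), 1652–1664; arXiv:1111.6422.

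[BF2] A. Buryak, B. L. Feigin, *Generating series of the Poincaré polynomials of quasihomogeneous Hilbert schemes*, in Symmetries, Integrable Systems and Representations, Springer Proc. Math. Stat. 40 (2013), 15–33; arXiv:1206.5640.

[BFN] A. Buryak, B. L. Feigin, H. Nakajima, *A simple proof of the formula for the Betti numbers of the quasihomogeneous Hilbert schemes*, Int. Math. Res. Not. 2015, no. 13, 4708–4715.

[BJM] K. Bringmann, C. Jennings-Shaffer, K. Mahlburg, *On a Tauberian theorem of Ingham and Euler–Maclaurin summation*, Ramanujan J. 61 (2023); arXiv:1910.03036.

[BrF] A. Braverman, M. Finkelberg, *Pursuing the double affine Grassmannian I: transversal slices via instantons on $A_k$-singularities*, Duke Math. J. 152 (2010), 175–206.

[C] I. Cherednik, *Double affine Hecke algebras and Macdonald's conjectures*, Ann. of Math. 141 (1995), 191–216.

[CNO] E. Carlsson, N. Nekrasov, A. Okounkov, *Five dimensional gauge theories and vertex operators*, Mosc. Math. J. 14 (2014); arXiv:1308.2465.

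[GHT] A. Garsia, M. Haiman, G. Tesler, *Explicit plethystic formulas for Macdonald $q,t$-Kostka coefficients*, Sém. Lothar. Combin. 42 (1999).

[H] T. Hausel, *Kac's conjecture from Nakajima quiver varieties*, Invent. Math. 181 (2010), 21–37; arXiv:0811.1569.

[M1] I. G. Macdonald, *Affine root systems and Dedekind's $\eta$-function*, Invent. Math. 15 (1972), 91–143.

[M2] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[M3] I. G. Macdonald, *Affine Hecke Algebras and Orthogonal Polynomials*, Cambridge University Press, 2003.

[N1] H. Nakajima, *Quiver varieties and Kac–Moody algebras*, Duke Math. J. 91 (1998), 515–560.

[N2] H. Nakajima, *Intersection cohomology groups of instanton moduli spaces and cotangent bundles of affine flag varieties*, arXiv:2306.00373.

[V] S. Viswanath, *Affine Hall–Littlewood functions for $A_1^{(1)}$ and some constant term identities of Cherednik–Macdonald–Mehta type*, arXiv:0905.4533.
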